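\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\Nf}{N_{\!f}}
\newcommand{\MSbar}{\overline{\mathrm{MS}}}
\newcommand{\RI}{\mathrm{RI}^\prime}
\newcommand{\pslash}{p\!\!\!/}
\newcommand{\z}{\zeta}

\begin{document}

\title{Six loop contributions to field and quark current anomalous dimensions in the RI$^\prime$ scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We take the renormalization of Quantum Chromodynamics in the $\RI$ scheme beyond five loops. The Green's function of the non-singlet vector current is obtained in full at five loops. This gives the complete six loop anomalous dimension of that current when it is renormalized with the Born projector. For the gluon, ghost, quark and quark mass anomalous dimensions in the Landau gauge we determine, to all loop orders, the leading large $\Nf$ term and the abelian part of the next-to-leading term. For the quark and its mass the latter follows from a closed form for the graphs with two bubble chains. The six loop coefficients are given explicitly, as are all six loop terms containing an even zeta value.

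\section{Introduction.}

Lattice determinations of quark masses and matrix elements in Quantum Chromodynamics (QCD) are often renormalized in the regularization invariant (RI) scheme or its variant $\RI$, \cite{1,2}. A recent example is \cite{3}. Continuum perturbation theory supplies the running and the conversion to the $\MSbar$ scheme, so its truncation contributes to the final error. The three loop analysis was made in \cite{4,5}. The best available results are those of Gracey, \cite{6}, who built on the four loop propagators of \cite{7}. They consist of the five loop $\RI$ anomalous dimensions of the fields and the quark mass, and the four loop Green's functions of the mass operator and vector current. The tensor current is known at four loops, \cite{8}.

At six loops the $\MSbar$ renormalization of Quantum Electrodynamics (QED) has just been completed, \cite{9}, while for QCD there are Pad\'e estimates, \cite{10}, and large $\Nf$ results, \cite{11,12,13}. These do not carry over directly to the $\RI$ scheme, since the conversion requires finite parts of five loop $2$-point functions. Finite parts are known to all orders for graphs with one chain of quark bubbles. This covers the vacuum polarization, \cite{14,15}, and the quark self-energy, \cite{16,17}. We are not aware of a corresponding result for two chains, nor of any published six loop $\RI$ anomalous dimension in QCD.

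Here we obtain three sets of results beyond \cite{6}. First, we find the leading and the abelian next-to-leading large $\Nf$ terms of the four basic anomalous dimensions to all orders. The leading terms use the established single chain method, and the new calculation is that of the two chain graphs. Second, we find every six loop term that involves $\pi$ by applying the theorem of Baikov and Chetyrkin, \cite{18}. Third, we raise the vector current results by one complete loop order. This rests on the Ward identity relating the RI and $\RI$ schemes, \cite{2,4}. We do not obtain the remaining six loop terms of the field and mass anomalous dimensions.

Section 2 sets up the formalism, which is applied to the fields in Section 3 and to the mass operator in Section 4. Sections 5 and 6 treat the even zeta terms and the vector current, and Section 7 concludes. Appendix A reduces the one non-trivial two loop topology.

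\section{Background.}

We use the conventions of \cite{6}, with $d=4-2\epsilon$, the $\MSbar$ coupling $a=g^2/(16\pi^2)$ and $\beta(a)=-\sum_{n\geq0}\beta_na^{n+2}$. Anomalous dimensions are in the $\RI$ scheme and the Landau gauge unless stated otherwise. Let $1+\Pi$, $\Sigma_c$ and $\Sigma$ be the inverse gluon, ghost and quark propagators divided by their tree values. Let $\Lambda$ be the amputated quark $2$-point function with a zero momentum insertion of $\bar\psi\psi$. The $\RI$ conditions set each of these to unity at $p^2=\mu^2$. The bare functions do not depend on $\mu$, so differentiating the conditions gives
\begin{equation}
\gamma_A=-\frac{d\ln(1+\Pi)}{d\ln p^2}~,\quad
\gamma_c=-\frac{d\ln\Sigma_c}{d\ln p^2}~,\quad
\gamma_\psi=-\frac{d\ln\Sigma}{d\ln p^2}~,\quad
\gamma_m=\frac{d\ln(\Lambda/\Sigma)}{d\ln p^2}
\label{logder}
\end{equation}
at $p^2=\mu^2$. Constant factors drop out, so the right hand sides can be evaluated with any normalization of the fields.

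For the large $\Nf$ expansion we use Euclidean momenta and define
\begin{equation}
T=T_F\Nf~,\quad b=\frac43Ta~,\quad \kappa=\frac{3C_F}{4T}~,\quad
\frac1x=\frac1b+\frac53-\ln\frac{p^2}{\mu^2}~.
\end{equation}
By the abelian next-to-leading term we mean the one in which a factor $T$ of the leading term is replaced by $C_F$. For this only the abelian part of $\Pi$ matters. The effective charge $X=b/(1+\Pi)$ is then independent of $\mu$, and we write $1/X=1/x+\kappa\delta+O(\kappa^2)$.

Two known results fix $\delta$. The first is the Adler function, \cite{14,15},
\begin{equation}
-\frac{dX^{-1}}{d\ln p^2}=1+\kappa\sum_{n\geq0}d_nx^{n+1}~,\qquad
\sum_{n\geq0}d_n\frac{(-u)^n}{n!}=\frac{32}{2-u}\sum_{j\geq2}\frac{(-1)^jj}{[j^2-(1-u)^2]^2}~,
\label{adler}
\end{equation}
for which $d_0=3$, $d_1=-\frac{23}{2}+12\z_3$, $d_2=54-36\z_3$, $d_3=-\frac{603}{2}+126\z_3+180\z_5$ and $d_4=\frac{3915}{2}-540\z_3-1080\z_5$. The second is the abelian $\beta$-function, \cite{11},
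\begin{align}
\frac{db}{d\ln\mu^2}&=b^2\Big[1+\kappa\sum_{n\geq0}B_nb^{n+1}\Big]
=b^2\Big[1+3\kappa\int_0^b(1+t)(1-2t)H(t)\,dt\Big]~,\nonumber\\
H(t)&=\frac{(3-2t)\Gamma(4-2t)}{9\,\Gamma^2(2-t)\Gamma(3-t)\Gamma(1+t)}~,
\end{align}
for which $B_0=3$, $B_1=-\frac{11}{4}$, $B_2=-\frac{77}{36}$, $B_3=\frac{107}{96}+\frac32\z_3$ and $B_4=\frac{251}{240}-\frac{11}{5}\z_3+\frac95\z_4$. Since $dx/d\ln p^2=x^2$, the first result determines the $x$ dependence of $\delta$. The second and the $\mu$ independence of $X$ determine its $b$ dependence. There is no constant because $\Pi$ has no $C_F$ term at one loop. Hence
\begin{equation}
\delta=3\ln\frac bx+\sum_{n\geq1}\frac{B_nb^n-d_nx^n}{n}~.
\end{equation}
At $p^2=\mu^2$, where $x=b/(1+\frac53b)$, this becomes
\begin{align}
\delta={}&\Big[\frac{55}{4}-12\z_3\Big]b+\Big[38\z_3-\frac{3701}{72}\Big]b^2
+\Big[\frac{196513}{864}-\frac{809}{6}\z_3-60\z_5\Big]b^3\nonumber\\
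&+\Big[-\frac{3673847}{2880}+\frac{99001}{180}\z_3+\frac{9}{20}\z_4+570\z_5\Big]b^4+O(b^5)~.
\label{delta}
\end{align}

Next, replace the factor $\kappa X(k^2)$ carried by each dressed gluon line by a sum of powers $\sum_uw_u(k^2)^{-u}$. For the quark field and mass, (\ref{logder}) then takes the form
\begin{equation}
\gamma=\sum_uw_uF(u)(p^2)^{-u}+\frac12\sum_{u,v}w_uw_vF(u,v)(p^2)^{-u-v}+O(w^3)~.
\end{equation}
The kernels $F$ can be computed in four dimensions. Near the origin the only possible singularities of the two chain term are simple ultraviolet poles in $u+\epsilon$, $v+\epsilon$ and $u+v+2\epsilon$. The first two come from one loop subgraphs. By the abelian Ward identity their counterterms only rescale $\Sigma$ and $\Lambda$, so these poles cancel in the logarithm. The overall pole, here and in the one chain term, is removed by the derivative in (\ref{logder}). The kernels are therefore analytic at $u=v=\epsilon=0$. A renormalized chain acts on them as a finite difference in $u$ with step $\epsilon$, and this tends to a derivative of the four dimensional kernel.

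Each power of $u$ acts on the corresponding line as $-d/d\ln p^2=-x^2\partial_x$ at fixed $b$. Thus
\begin{equation}
\gamma=\kappa F(-x^2\partial_x)\big[x-\kappa x^2\delta\big]
+\frac{\kappa^2}{2}F(u,v)\Big|_{u^mv^n\,\to\,m!\,n!\,(-x)^{m+n+2}}+O(\kappa^3)~.
\label{master}
\end{equation}
In particular the leading $L$ loop term is $C_Fa(-b)^{L-1}\partial_u^{L-1}[\exp(\frac53u)F(u)]_{u=0}$. To expand the rest we set $s=u+v$ and $e=uv$ and use
\begin{align}
e^js^k&\to\frac{(j!)^2(k+2j+1)!}{(2j+1)!}(-x)^{k+2j+2}~,\nonumber\\
(x^2\partial_x)^n(x^2\delta)&=(n+1)!\,x^{n+2}\delta-\sum_{j\geq0}\frac{(j+2)_n-(n+1)!}{j}\,d_jx^{n+j+2}~.
\label{rules}
\end{align}
Here $(\cdot)_n$ is the Pochhammer symbol and the $j=0$ term is understood as a limit.

\section{Field anomalous dimensions.}

The gluon needs no further integration, since (\ref{logder}) and (\ref{adler}) give
\begin{equation}
\gamma_A=x+\kappa x^2\Big[\sum_{n\geq0}d_nx^n-\delta\Big]+\ldots~.
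\label{gluon}
\end{equation}
For the other functions we set $p^2=1$, $r=k^2$ and $l=p-k$. Each one chain graph has the form $\int d^4k\,N/(\pi^2l^2r^{1+u})$, which becomes $\int_0^\infty dr\,r^{-u}W(r)$ after the angular integration. We list these together with the mass operator and the tensor current, whose form factor is $\Lambda_\sigma$:
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
&N&W~(r<1)&W~(r>1)&\mbox{integral}\\\hline
\Sigma_c&\frac{(p\cdot k)^2}{r}-1&\frac{r-3}{4}&\frac{1-3r}{4r^2}&-\frac{3}{2u(1-u^2)(2-u)}\\
\Sigma&1-3p\cdot k+\frac{2(p\cdot k)^2}{r}&\frac32-r&\frac{1}{2r^2}&\frac{3}{(1-u^2)(2-u)}\\
\Lambda&3&3&\frac3r&\frac{3}{u(1-u)}\\
\Lambda_\sigma&\frac13-\frac{4(k\cdot l)^2}{3rl^2}&0&\frac{1-r}{r^2}&-\frac{1}{u(1+u)}
\end{array}
\label{table}
\end{equation}
Defining $\gamma_\sigma$ in the same way as $\gamma_m$, we have
\begin{equation}
\{F_c,\,F_\psi,\,F_m,\,F_\sigma\}(u)=\frac{\{-\frac32,\;3u,\;-3(2-u^2),\;2+u^2\}}{(1-u^2)(2-u)}~.
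\label{onechain}
\end{equation}
For the ghost the overall factor $\kappa$ in (\ref{master}) is replaced by $3C_A/(4T)$. Its two chain graphs are proportional to $C_A^2$ and do not affect the terms we want.

For the quark there are two graphs with two chains, the nested and the crossed one. We compute them in the Feynman gauge and then transform to the Landau gauge. The basic one loop integral is
\begin{equation}
G(\nu_1,\nu_2)=\frac{\Gamma(2-\nu_1)\Gamma(2-\nu_2)\Gamma(\nu_1+\nu_2-2)}{\Gamma(\nu_1)\Gamma(\nu_2)\Gamma(4-\nu_1-\nu_2)}~,\qquad
G\equiv G(1+u,1+v)=\frac{h}{s(1-s)}~,
\end{equation}
where
\begin{equation}
h=\frac{\Gamma(1-u)\Gamma(1-v)\Gamma(1+s)}{\Gamma(1+u)\Gamma(1+v)\Gamma(1-s)}=1-2\z_3es-2\z_5es(s^2-e)+\ldots~.
\end{equation}
We also abbreviate
\begin{equation}
\Delta=(1-s)(2-s)~,\quad E_\pm=(1\pm u)(1\pm v)~,\quad E_2=(2-u)(2-v)~.
\end{equation}

In the Feynman gauge the one loop graph with an extra factor $(l^2)^{-v}$ on the quark line equals $2G(1-v)/(2-s)$. At $v=0$ this is $\Sigma_1(u)=2/[u(1-u)(2-u)]$, and inserting $-\Sigma_1(v)$ gives the nested graph. In the crossed graph the gluons carry momenta $k$ and $q$, and the quarks carry $l_1=p-k$, $l_2=p-k-q$ and $l_3=p-q$. Its numerator is $8(l_1\cdot l_3)(l_2\cdot p)$. With $D_i=l_i^2$ we define
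\begin{equation}
\langle N\rangle=\int\frac{d^4k\,d^4q}{\pi^4}\frac{N}{(k^2)^{\nu_1}(q^2)^{\nu_2}D_1D_2D_3}~,\qquad \nu_1=1+u~,\quad\nu_2=1+v~.
\label{kite}
\end{equation}
Adding both assignments of the chains, the coefficient of $w_uw_v$ in $\Sigma$ is
\begin{equation}
\Sigma_2=-\frac{4G}{2-s}\Big[\frac{1}{u(2-u)}+\frac{1}{v(2-v)}\Big]
+4\big\langle(1+D_2-k^2-q^2)(D_1+D_3-k^2-q^2)\big\rangle~.
\end{equation}
Appendix A reduces this to $\Gamma$-functions and the single integral $I=\langle1\rangle$. The coefficient of $w_uw_v$ in $\ln\Sigma$, which is $A_\Sigma=\Sigma_2-\Sigma_1(u)\Sigma_1(v)$, is then
\begin{align}
A_\Sigma={}&\frac{4sI}{\Delta}-\frac{4s}{\Delta eE_-}-\frac{4(10-3s)}{(2-s)eE_-E_2}\nonumber\\
&+h\left[\frac{2(10-9s+s^2)}{\Delta^2e}-\frac{4}{(1-s)^2E_-}-\frac{2(4-s)(6-s)}{s(2-s)\Delta E_2}\right].
\label{ASigma}
\end{align}
The poles at $e=0$ cancel, as Section 2 requires.

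A change of gauge multiplies the abelian coordinate space propagator by an exponential whose argument is linear in the $w_u$, \cite{19}. The $w_uw_v$ term in the logarithm of each coordinate space form factor is therefore gauge independent. In the Fourier transform a term $(p^2)^{-u}$ of $1/\Sigma$ acquires the factor $\Gamma(2-u)/\Gamma(1+u)$. Multiplying two such terms and transforming back produces the factor $hE_-/(1-s)$. With the one chain terms of the two gauges, $\Sigma_1$ and (\ref{table}), the Landau gauge version of (\ref{ASigma}) is
\begin{equation}
A_\psi=A_\Sigma-\Big[\frac{hE_-}{1-s}-1\Big]\Big[\frac{9}{E_+}-\frac4e\Big]\frac{1}{E_-E_2}~,\qquad F_\psi(u,v)=sA_\psi~.
\label{Apsi}
\end{equation}
Together with (\ref{master}) this is the all orders result. Six loops requires the expansion to degree four in $u$ and $v$, which by (\ref{Iexp}) is
\begin{align}
F_\psi(u,v)={}&-3-3s-\frac14s^2+\frac34e+\Big[\frac92-6\z_3\Big]s^3-\Big[\frac{33}{8}-6\z_3\Big]es\nonumber\\
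&+\Big[\frac{169}{16}-14\z_3+8\z_5\Big]s^4-\Big[\frac{55}{4}-\frac{51}{2}\z_3+18\z_5\Big]es^2-\frac{3}{16}e^2+\ldots~.
\end{align}

We now apply (\ref{delta}), (\ref{master}), (\ref{rules}) and (\ref{gluon}). With an ellipsis standing for other colour structures and for seven and more loops, we find
\begin{align}
\gamma_A={}&\frac{\frac43Ta}{1+\frac{20}{9}Ta}+C_F\bigg\{4Ta^2+\Big[\frac{128}{3}\z_3-\frac{188}{3}\Big]T^2a^3
+\Big[\frac{134632}{243}-\frac{3712}{9}\z_3\Big]T^3a^4\nonumber\\
&+\Big[-\frac{121352}{27}+\frac{237440}{81}\z_3+\frac{20480}{27}\z_5\Big]T^4a^5\nonumber\\
&+\Big[\frac{3871381168}{98415}-\frac{215833856}{10935}\z_3-\frac{256}{135}\z_4-\frac{3430400}{243}\z_5\Big]T^5a^6\bigg\}+\ldots~,
\label{resA}\\[2mm]
\gamma_c={}&C_A\bigg\{-\frac34a+\frac{13}{6}Ta^2-\frac{250}{27}T^2a^3+\frac{10820}{243}T^3a^4-\frac{596896}{2187}T^4a^5+\frac{36908480}{19683}T^5a^6\bigg\}\nonumber\\
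&+C_AC_F\bigg\{\Big[\frac{61}{4}-12\z_3\Big]Ta^3+\Big[128\z_3-\frac{10295}{54}\Big]T^2a^4\nonumber\\
&+\Big[\frac{313051}{162}-1240\z_3-\frac{320}{3}\z_5\Big]T^3a^5\nonumber\\
&+\Big[-\frac{215085493}{10935}+\frac{13947376}{1215}\z_3+\frac{16}{15}\z_4+\frac{58880}{27}\z_5\Big]T^4a^6\bigg\}+\ldots~,
\label{resc}\\[2mm]
\gamma_\psi={}&C_F\bigg\{-2Ta^2+\frac{104}{9}T^2a^3-\frac{2000}{27}T^3a^4+\frac{346240}{729}T^4a^5-\frac{23875840}{6561}T^5a^6\bigg\}\nonumber\\
&+C_F^2\bigg\{-\frac32a^2+\frac{14}{3}Ta^3+\Big[\frac{1030}{9}-96\z_3\Big]T^2a^4+\Big[\frac{13568}{9}\z_3-\frac{536720}{243}\Big]T^3a^5\nonumber\\
&+\Big[\frac{64582376}{2187}-\frac{1617536}{81}\z_3-\frac{12800}{27}\z_5\Big]T^4a^6\bigg\}+\ldots~.
\label{respsi}
\end{align}
Every coefficient through five loops agrees with Appendix A of \cite{6}, although none of those values was used as input.

\section{Quark mass operator.}

The same steps apply to $\Lambda$. The part of the quark propagator linear in the mass has the form factor $U=\Lambda/\Sigma^2$. In the Feynman gauge the one loop graph with an extra factor $(l^2)^{-v}$ is $4G$, so $\Lambda_1(u)=4/[u(1-u)]$. The nested graph follows by inserting $\Lambda_1(v)-2\Sigma_1(v)=4/[v(2-v)]$. Summing the crossed graph over the three positions of the operator gives the numerator $4(l_1\cdot l_2+l_2\cdot l_3+l_1\cdot l_3)$. Hence
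\begin{equation}
\Lambda_2=16G\Big[\frac{1}{u(2-u)}+\frac{1}{v(2-v)}\Big]+4\big\langle1+D_1+3D_2+D_3-2k^2-2q^2\big\rangle~.
\end{equation}
The reduction of $A_\Lambda=\Lambda_2-\Lambda_1(u)\Lambda_1(v)$ yields
\begin{equation}
A_\Lambda=\frac{4(1+s)I}{1-s}-\frac{4(5-3s)}{(1-s)eE_-}
+\frac{4h}{1-s}\left[\frac{5-3s}{(1-s)e}-\frac{(1+s)(2-s)}{s(1-s)E_-}+\frac{2(4-s)}{sE_2}\right].
\end{equation}
For $U$ the Fourier factor is $\Gamma(1-u)/\Gamma(1+u)$, so products acquire the factor $h$. By (\ref{table}) the one chain term of $U$ in the Landau gauge is $3(2+u)/[u(1+u)(2-u)]$. Since $\Lambda/\Sigma=U\Sigma$, the Landau gauge kernel is
\begin{equation}
F_m(u,v)=-s\left\{A_\Lambda-2A_\Sigma+A_\psi+\frac{h-1}{eE_2}\Big[\frac{9(4+2s+e)}{E_+}-16\Big]\right\}.
\label{Fm}
\end{equation}
Its expansion is
\begin{align}
-F_m(u,v)={}&3+[7+24\z_3]s+\Big[\frac{33}{4}-6\z_3\Big]s^2+\frac{21}{4}e+\Big[\frac{15}{2}-4\z_3+40\z_5\Big]s^3\nonumber\\
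&+\Big[\frac{77}{8}-6\z_3-60\z_5\Big]es+\Big[\frac{87}{16}-24\z_3+18\z_5\Big]s^4\nonumber\\
&+\Big[18+\frac{73}{2}\z_3-48\z_5-24\z_3^2\Big]es^2-\frac{117}{16}e^2+\ldots~,
\end{align}
and (\ref{master}) gives
\begin{align}
\gamma_m={}&C_F\bigg\{-3a+\frac{26}{3}Ta^2-\frac{856}{27}T^2a^3+\frac{32048}{243}T^3a^4-\frac{1523584}{2187}T^4a^5+\frac{85310720}{19683}T^5a^6\bigg\}\nonumber\\
&+C_F^2\bigg\{-\frac32a^2+[77-16\z_3]Ta^3+\Big[\frac{992}{3}\z_3-\frac{23104}{27}\Big]T^2a^4\nonumber\\
&+\Big[\frac{1878562}{243}-\frac{106016}{27}\z_3+\frac{1280}{3}\z_5\Big]T^3a^5\nonumber\\
&+\Big[-\frac{766702612}{10935}+\frac{145294912}{3645}\z_3+\frac{64}{15}\z_4-\frac{71680}{27}\z_5+\frac{20480}{27}\z_3^2\Big]T^4a^6\bigg\}+\ldots~.
\label{resm}
\end{align}
This too matches \cite{6} through five loops. In QED, where $C_F=T_F=1$ and $C_A=0$, our formulae give the two highest powers of $\Nf$ in $\gamma_A$, $\gamma_\psi$ and $\gamma_m$ completely at every order. For the tensor current (\ref{onechain}) gives
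\begin{equation}
\gamma_\sigma=C_F\bigg\{a-\frac{26}{9}Ta^2+\frac{1144}{81}T^2a^3-\frac{54512}{729}T^3a^4+\frac{3251584}{6561}T^4a^5-\frac{209957120}{59049}T^5a^6\bigg\}+\ldots~.
\end{equation}

The leading five loop terms of the $\MSbar$ Green's functions also follow. At leading order in $1/\Nf$ one has $\gamma_m^{\MSbar}=-3C_FaH(b)$ and $\gamma_\psi^{\MSbar}=\frac12b\,\gamma_m^{\MSbar}$, \cite{11,12}. At $p^2=\mu^2$ the renormalization group equations read
\begin{equation}
\beta\,\partial_a\ln\Sigma^{\MSbar}=\gamma_\psi^{\MSbar}-\gamma_\psi~,\qquad
\beta\,\partial_a\ln\big(\Lambda^{\MSbar}/\Sigma^{\MSbar}\big)=\gamma_m-\gamma_m^{\MSbar}~.
\end{equation}
Integrating them with $\beta=ab$ gives
\begin{align}
\Lambda^{\MSbar}\Big|_{a^5}&=\Big[\frac{39179264}{32805}-\frac{512}{243}\z_3-\frac{1024}{135}\z_4+\frac{512}{45}\z_5\Big]C_FT^4+O(\Nf^3)~,\nonumber\\
\Sigma^{\MSbar}\Big|_{a^5}&=\Big[\frac{1196600}{2187}+\frac{128}{81}\z_3-\frac{128}{45}\z_4\Big]C_FT^4+O(\Nf^3)~.
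\end{align}

\section{Even zeta terms.}

The terms involving $\pi$ can be found for all colour structures. At this order an expression is called $\pi$-free if it is a rational polynomial in $\z_3$, $\z_5$, $\z_7$, $\z_9$ and $\z_{5,3}-\frac{29}{12}\z_8$, where $\z_{5,3}=\sum_{i>j>0}i^{-5}j^{-3}$. We use two results of \cite{18}, which explain and extend an observation of \cite{20}. Both require that the $\pi$ dependence of five loop massless propagator integrals can be absorbed by $\epsilon$ dependent shifts of these constants. That property was established for a complete set of master integrals in \cite{21}.

The first result is that the logarithmic momentum derivative of a massless Landau gauge $2$-point function is $\pi$-free through six loops, when it is written in a coupling whose $\beta$-function is $\pi$-free through six loops. By (\ref{logder}) this applies to the $\RI$ anomalous dimensions. The second gives the $\pi$ dependent part of the $\MSbar$ $\beta$-function. In QCD $\beta_2$ is rational, the only zeta value in $\beta_3$ is $\z_3$, and $\beta_4$ is linear in $\z_3$, $\z_4$ and $\z_5$, \cite{22}. The relations of \cite{18} then reduce to
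\begin{equation}
\beta_4\big|_\pi=-\frac98\beta_0\beta_3^{\z_3}\z_4~,\qquad
\beta_5\big|_\pi=-\Big[\frac65\beta_0\beta_4^{\z_3}+\frac34\beta_1\beta_3^{\z_3}\Big]\z_4-2\beta_0\beta_4^{\z_5}\z_6~,
\end{equation}
where $\beta_n^{\z_k}$ is the coefficient of $\z_k$ in $\beta_n$.

The change of coupling $\bar a=a(1+c_4a^4+c_5a^5)$ shifts $\beta_4$ by $3\beta_0c_4$ and $\beta_5$ by $2\beta_1c_4+4\beta_0c_5$. It therefore removes $\pi$ when
\begin{equation}
c_4=P\z_4~,\quad c_5=Q\z_4+R\z_6~,\qquad
P=\frac38\beta_3^{\z_3}~,\quad Q=\frac{3}{10}\beta_4^{\z_3}~,\quad R=\frac12\beta_4^{\z_5}~.
\end{equation}
Re-expanding a $\pi$-free series in $\bar a$ shows that each $\gamma=\sum_n\gamma^{(n)}a^n$ of (\ref{logder}) obeys
\begin{equation}
\gamma^{(5)}\big|_\pi=\gamma^{(1)}P\z_4~,\qquad
\gamma^{(6)}\big|_\pi=\big[\gamma^{(1)}Q+2\gamma^{(2)}P\big]\z_4+\gamma^{(1)}R\z_6
\label{nopi}
\end{equation}
for any Lie group. In particular $\z_8$, $\z_3\z_4$, $\z_4\z_5$ and $\z_3\z_6$ are absent in this basis. For $SU(3)$ the results of \cite{22} give
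\begin{align}
P&=\frac{2673}{2}-\frac{1627}{18}\Nf+\frac{809}{27}\Nf^2~,\nonumber\\
Q&=\frac{373131}{4}-\frac{2405582}{135}\Nf+\frac{698531}{270}\Nf^2-\frac{24361}{405}\Nf^3-\frac{76}{135}\Nf^4~,\nonumber\\
R&=-144045+\frac{1358995}{54}\Nf-\frac{190880}{81}\Nf^2+\frac{230}{9}\Nf^3~.
\end{align}
With the one and two loop coefficients recorded in \cite{6} we obtain
\begin{align}
\gamma_A^{(6)}\big|_\pi={}&\Big[-\frac{2042865}{2}+\frac{302762989}{1080}\Nf-\frac{3645284}{81}\Nf^2+\frac{634111}{162}\Nf^3\nonumber\\
&\quad-\frac{294628}{3645}\Nf^4-\frac{152}{405}\Nf^5\Big]\z_4+\Big[\frac23\Nf-\frac{13}{2}\Big]R\z_6~,\nonumber\\
\gamma_c^{(6)}\big|_\pi={}&\Big[-345708+\frac{13911853}{240}\Nf-\frac{1701649}{180}\Nf^2+\frac{178253}{540}\Nf^3+\frac{19}{15}\Nf^4\Big]\z_4-\frac94R\z_6~,\nonumber\\
\gamma_\psi^{(6)}\big|_\pi={}&\Big[59697-\frac{205237}{27}\Nf+\frac{127930}{81}\Nf^2-\frac{6472}{81}\Nf^3\Big]\z_4~,\nonumber\\
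\gamma_m^{(6)}\big|_\pi={}&\Big[-709929+\frac{14782298}{135}\Nf-\frac{7672226}{405}\Nf^2+\frac{713012}{1215}\Nf^3+\frac{304}{135}\Nf^4\Big]\z_4-4R\z_6~.
\end{align}
There are two checks. The first relation in (\ref{nopi}) reproduces the five loop $\z_4$ terms of \cite{6}. Also, for a general group $Q$ contains $-\frac{64}{45}C_FT^4$, so the second relation reproduces the $\z_4$ terms of (\ref{resA}), (\ref{resc}) and (\ref{resm}) and their absence from (\ref{respsi}).

\section{Vector current.}

For the non-singlet vector current no restriction on colour structures or zeta values is needed. At zero momentum insertion the Ward identity fixes the whole Green's function,
\begin{equation}
G^\mu(p)=\Sigma^{(1)}\gamma^\mu+\Sigma^{(2)}\frac{p^\mu\pslash}{p^2}=\frac{\partial}{\partial p_\mu}\big[\pslash\,\Sigma\big]~.
\end{equation}
Its first component, $\Sigma^{(1)}=\Sigma$, was used as a check in \cite{6}. The second is $\Sigma^{(2)}=2\,d\Sigma/d\ln p^2$. By (\ref{logder}) we therefore have, at $p^2=\mu^2$,
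\begin{equation}
\Sigma^{(1)\,\RI}=1~,\qquad\Sigma^{(2)\,\RI}=-2\gamma_\psi~,\qquad
\Sigma^{(2)\,\MSbar}=-2\gamma_\psi\,\Sigma^{(1)\,\MSbar}
\label{ward}
\end{equation}
to all orders and in any linear covariant gauge. These relations agree with the directly computed four loop Landau gauge form factors of \cite{6}. As $\gamma_\psi$ is known there to five loops, they also give the complete five loop $\RI$ Green's function for a general group and gauge.

In the Landau gauge $\gamma_\psi=O(a^2)$, so the five loop term of $\Sigma^{(2)\,\MSbar}$ needs $\Sigma^{(1)\,\MSbar}$ only to three loops. For $SU(3)$ the new coefficients are
\begin{align}
\Sigma^{(2)\,\RI}\Big|_{a^5}&=-8418026+2483169\Nf-231892.4\Nf^2+7864.44\Nf^3-79.1587\Nf^4~,\nonumber\\
\Sigma^{(2)\,\MSbar}\Big|_{a^5}&=-8540016+2510685\Nf-233717.5\Nf^2+7899.64\Nf^3-79.1587\Nf^4~.
\end{align}

There are two ways to renormalize the current with the $\RI$ quark field, as discussed for example in \cite{3}. Imposing the condition on $\Sigma^{(1)}$, as in \cite{6}, leaves the current unrenormalized. Imposing it on the Born projection $\frac{1}{16}\mathrm{tr}[\gamma_\mu G^\mu]=\Sigma^{(1)}+\frac14\Sigma^{(2)}$ produces a finite but scale dependent constant. From (\ref{ward}),
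\begin{equation}
Z_V=\frac{1}{1-\frac12\gamma_\psi}~,\qquad
\gamma_V\equiv-\frac{d\ln Z_V}{d\ln\mu^2}=-\frac{(\beta\,\partial_a+\alpha\gamma_\alpha\partial_\alpha)\gamma_\psi}{2-\gamma_\psi}~,
\label{gV}
\end{equation}
where $\alpha$ is the gauge parameter and $\gamma_\alpha=-\gamma_A$. The derivative raises the order by one, so five loop input gives $\gamma_V$ at six loops. In the Landau gauge, writing $\gamma_\psi=\sum_ng_na^n$, the six loop coefficient for a general group is
\begin{equation}
\gamma_V^{(6)}=\frac54\beta_0\,(2g_5+g_2g_3)+\frac12\beta_1\,(4g_4+g_2^2)+\frac32\beta_2g_3+\beta_3g_2~.
\end{equation}
For $SU(3)$ we insert the $g_n$ from equation (3.6) of \cite{6} and find
\begin{align}
\gamma_V={}&\Big[\frac{737}{3}-\frac{266}{9}\Nf+\frac89\Nf^2\Big]a^3\nonumber\\
&+\Big[\frac{630203}{24}-\frac{20031}{4}\z_3+\Big(\frac{1135}{2}\z_3-\frac{165785}{36}\Big)\Nf+\Big(\frac{6644}{27}-16\z_3\Big)\Nf^2-\frac{104}{27}\Nf^3\Big]a^4\nonumber\\
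&+\Big[\frac{872303929}{324}-\frac{89732485}{81}\z_3+\frac{174313865}{648}\z_5\nonumber\\
&\qquad+\Big(-\frac{609334339}{972}+\frac{83391473}{486}\z_3-\frac{33595435}{972}\z_5\Big)\Nf\nonumber\\
&\qquad+\Big(\frac{24326653}{486}-\frac{653416}{81}\z_3+\frac{3320}{3}\z_5\Big)\Nf^2\nonumber\\
&\qquad+\Big(\frac{320}{3}\z_3-\frac{387298}{243}\Big)\Nf^3+\frac{4000}{243}\Nf^4\Big]a^5\nonumber\\
&+\Big[\frac{8317342161661}{31104}-\frac{3585079490837}{20736}\z_3+\frac{166976402165}{1944}\z_5\nonumber\\
&\qquad\quad+\frac{150023368055}{20736}\z_3^2-\frac{1462364638735}{55296}\z_7\nonumber\\
&\qquad+\Big(-\frac{3620630800297}{46656}+\frac{3483330653641}{93312}\z_3-\frac{11251945475}{648}\z_5\nonumber\\
&\qquad\quad-\frac{23855557285}{31104}\z_3^2+\frac{413600365325}{82944}\z_7\Big)\Nf\nonumber\\
&\qquad+\Big(\frac{36395115343}{4374}-\frac{97765247759}{34992}\z_3+\frac{10233247205}{8748}\z_5\nonumber\\
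&\qquad\quad+\frac{2876605}{162}\z_3^2-\frac{16131115}{54}\z_7\Big)\Nf^2\nonumber\\
&\qquad+\Big(-\frac{197449937}{486}+\frac{62116546}{729}\z_3-\frac{21689150}{729}\z_5+\frac{3520}{27}\z_3^2+\frac{34055}{6}\z_7\Big)\Nf^3\nonumber\\
&\qquad+\Big(\frac{57977654}{6561}-\frac{216320}{243}\z_3+\frac{17600}{81}\z_5\Big)\Nf^4-\frac{432800}{6561}\Nf^5\Big]a^6+O(a^7)~.
\label{gVsu3}
\end{align}
The terms through $a^5$ are implicit in the four loop Green's function of \cite{6}, while the $a^6$ term needs the five loop one. By chiral symmetry the same results hold for the non-singlet axial current.

In the original RI scheme it is the Born projection of $G^\mu$ that defines the quark field renormalization. Hence $Z_\psi^{\mathrm{RI}}=Z_VZ_\psi^{\RI}$, and
\begin{equation}
\gamma_\psi^{\mathrm{RI}}=\gamma_\psi-\gamma_V~,\qquad\gamma_m^{\mathrm{RI}}=\gamma_m-\gamma_V~.
\end{equation}
So (\ref{gV}) is also the five loop conversion between the two schemes, and (\ref{gVsu3}) is the complete six loop difference of their anomalous dimensions. Through four loops it reproduces the RI mass anomalous dimension of \cite{4}.

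\section{Discussion.}

The $\RI$ Green's function of the vector current is now complete at five loops and its Born projected anomalous dimension at six. The new term shows where the series stops improving. For $\Nf=3$ and $\alpha_s=0.12$, the reference point of \cite{6}, it moves $\Sigma^{(2)\,\RI}$ from $-0.005021$ to $-0.005248$, about half the preceding shift. At $\alpha_s=0.3$, which is typical of matching near $2$ GeV, the two to five loop contributions are $-0.0209$, $-0.0186$, $-0.0190$ and $-0.0221$. The terms are already growing there, so better precision for this form factor needs a higher matching scale.

For the fields and the quark mass our six loop results are partial. They consist of the leading large $\Nf$ terms, the abelian next-to-leading terms and the whole $\pi$ dependence. The first two classes extend to any order through (\ref{master}), (\ref{Apsi}) and (\ref{Fm}). The remaining next-to-leading terms carry an extra factor of $C_A$ and involve quark triangles attached to several chains, which we have not evaluated. A full six loop result needs the five loop QCD propagators. The methods of \cite{9,21} bring these closer, and the coefficients found here will provide checks on such a calculation.

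\appendix

\section{Reduction of the crossed graph.}

We consider (\ref{kite}) for general $\nu_1$ and $\nu_2$, defined by analytic continuation. Cancelling a quark line leaves a product of one loop integrals,
\begin{equation}
\langle D_1\rangle=G(\nu_1,1)G(\nu_1,\nu_2)~,\quad
\langle D_2\rangle=G(\nu_1,1)G(\nu_2,1)~,\quad
\langle D_3\rangle=G(\nu_2,1)G(\nu_1,\nu_2)~,
\end{equation}
with $G(\nu,1)=1/[(\nu-1)(2-\nu)]$. The integrals $\langle D_1D_2\rangle$ and $\langle D_2D_3\rangle$ are scaleless and vanish. Factors of $k^2$ and $q^2$ lower the indices, so we only need a recurrence for $J(\nu_1,\nu_2)=\langle1\rangle$.

It follows from integration by parts, \cite{23}, with a conformal Killing vector. Take $k$, $l_1$ and $l_2$ as independent variables and set
\begin{equation}
\xi^\mu(l)=(l+k)^2l^\mu-l^2(l+k)^\mu~,\qquad\phi(l)=(l+k)^2-l^2~.
\end{equation}
Then $\partial\cdot\xi=4\phi$, while $\xi\cdot\partial$ multiplies $l^2$ by $\phi+k^2$ and $(l+k)^2$ by $\phi-k^2$. Acting on $l_1$ and $l_2$ together it multiplies $q^2=(l_1-l_2)^2$ by $\phi(l_1)+\phi(l_2)$. Let $f$ be the integrand of $J$ times $(p^2)^{\nu_1+\nu_2-4}$, with $p=l_1+k$. These rules give
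\begin{equation}
\sum_{i=1}^2\frac{\partial}{\partial l_i^\mu}\big[\xi^\mu(l_i)f\big]
=\big[(\nu_1-1)(p^2-D_1)+(2-\nu_2)(D_3-D_2)+(3-\nu_1-\nu_2)k^2\big]f~.
\end{equation}
We integrate over $k$ and $l_2$ at fixed $p\neq0$. The $i=2$ term is a total derivative. The $i=1$ term is the divergence with respect to $p$ of a vector which is proportional to $p^\mu/(p^2)^2$ on dimensional grounds, so it vanishes too. Therefore
\begin{equation}
J(\nu_1-1,\nu_2)=\frac{1}{3-\nu_1-\nu_2}\left[(1-\nu_1)J(\nu_1,\nu_2)+\frac{G(\nu_1,1)}{\nu_2-1}\right]-\frac{G(\nu_1,\nu_2)}{(\nu_2-1)(2-\nu_1)}~.
\end{equation}
As $J$ is symmetric, at most two applications reduce every integral in $\Sigma_2$ and $\Lambda_2$ to $I=J(1+u,1+v)$. This is the four dimensional two loop propagator integral with shifted indices on two opposite outer lines. Its Taylor series is a special case of the expansion in \cite{24},
\begin{equation}
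I=6\z_3+5\z_5\,(2u^2+uv+2v^2)-6\z_3^2\,uv(u+v)+\ldots~,
\label{Iexp}
\end{equation}
where the omitted terms have degree four or more. They first contribute at seven loops, and can be obtained to any order in terms of multiple zeta values by the method of \cite{25}.

\begin{thebibliography}{99}
\bibitem{1} G. Martinelli, C. Pittori, C.T. Sachrajda, M. Testa \& A. Vladikas, Nucl. Phys. {\bf B445} (1995), 81.
\bibitem{2} E. Franco \& V. Lubicz, Nucl. Phys. {\bf B531} (1998), 641.
\bibitem{3} C. Alexandrou et al (ETM Collaboration), arXiv:2612.28805.
\bibitem{4} K.G. Chetyrkin \& A. R\'etey, Nucl. Phys. {\bf B583} (2000), 3.
\bibitem{5} J.A. Gracey, Nucl. Phys. {\bf B662} (2003), 247.
\bibitem{6} J.A. Gracey, {\it Five loop anomalous dimension of non-singlet quark currents in the RI$^\prime$ scheme}, arXiv:2210.12420.
\bibitem{7} B. Ruijl, T. Ueda, J.A.M. Vermaseren \& A. Vogt, JHEP {\bf 06} (2017), 040.
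\bibitem{8} J.A. Gracey, arXiv:2208.14527.
\bibitem{9} Z. Li, M.-x. Luo, T.-Z. Yang \& H.X. Zhu, arXiv:2611.15366.
\bibitem{10} J.A. Gracey, I. Jack \& D.R.T. Jones, arXiv:2601.07596.
\bibitem{11} A. Palanques-Mestre \& P. Pascual, Commun. Math. Phys. {\bf 95} (1984), 277.
\bibitem{12} J.A. Gracey, Phys. Lett. {\bf B318} (1993), 177.
\bibitem{13} M. Ciuchini, S.\'E. Derkachov, J.A. Gracey \& A.N. Manashov, Nucl. Phys. {\bf B579} (2000), 56.
\bibitem{14} D.J. Broadhurst, Z. Phys. {\bf C58} (1993), 339.
\bibitem{15} M. Beneke, Nucl. Phys. {\bf B405} (1993), 424.
\bibitem{16} M. Beneke \& V.M. Braun, Nucl. Phys. {\bf B426} (1994), 301.
\bibitem{17} P. Bargiela, arXiv:2605.05349.
\bibitem{18} P.A. Baikov \& K.G. Chetyrkin, JHEP {\bf 06} (2018), 141; JHEP {\bf 10} (2019), 190.
\bibitem{19} L.D. Landau \& I.M. Khalatnikov, Sov. Phys. JETP {\bf 2} (1956), 69; E.S. Fradkin, Sov. Phys. JETP {\bf 2} (1956), 361.
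\bibitem{20} M. Jamin \& R. Miravitllas, Phys. Lett. {\bf B779} (2018), 452.
\bibitem{21} A. Georgoudis, V. Gon\c{c}alves, E. Panzer, R. Pereira, A.V. Smirnov \& V.A. Smirnov, JHEP {\bf 09} (2021), 098.
\bibitem{22} P.A. Baikov, K.G. Chetyrkin \& J.H. K\"uhn, Phys. Rev. Lett. {\bf 118} (2017), 082002; F. Herzog, B. Ruijl, T. Ueda, J.A.M. Vermaseren \& A. Vogt, JHEP {\bf 02} (2017), 090.
\bibitem{23} K.G. Chetyrkin \& F.V. Tkachov, Nucl. Phys. {\bf B192} (1981), 159.
\bibitem{24} D.I. Kazakov, Phys. Lett. {\bf B133} (1983), 406; Theor. Math. Phys. {\bf 62} (1985), 84.
\bibitem{25} I. Bierenbaum \& S. Weinzierl, Eur. Phys. J. {\bf C32} (2003), 67.
\end{thebibliography}

\end{document}
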